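\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\e}{\varepsilon}

\title{The optimal modulus in Bruck's inequality\\ for nonexpansive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a nonexpansive map on a convex set of diameter at most $1$ in a uniformly convex Banach space $X$. Bruck proved in 1981 that if $T$ preserves the distances between $x_1,\ldots,x_n$ up to an error $\eta$, then $T$ is affine on their convex hull up to an error $\B_X(\eta)$ that does not depend on $n$ and tends to $0$ with $\eta$. In Hilbert space $\B_X(\eta)\le\sqrt\eta$. We prove that for every $p\in(1,\infty)$ other than $2$ and $4$,
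$$
\B_{L_p}(\eta)\asymp_p\left(\log\log\frac1\eta\right)^{-\min\left\{1-\frac1p,\frac12\right\}}.
$$
Thus the doubly exponential modulus that Freund and Kohlenbach extracted from Bruck's proof is optimal in these spaces. The exponent $4$ is a true exception, since $\B_{L_4}(\eta)\lesssim(\log(1/\eta))^{-1/5}$. We also show that the main application of Bruck's method is not subject to this barrier: if the modulus of convexity of $X$ has power type, then the $n$th Ces\`aro mean of an orbit of a nonexpansive self-map is moved by at most $Ke^{-c\sqrt{\log n}}$.
\end{abstract}

\section{Introduction}

Let $(X,\|\cdot\|)$ be a real Banach space and let $C\subseteq X$ be convex. A map $T:C\to X$ is nonexpansive if $\|Tx-Ty\|\le\|x-y\|$ for all $x,y\in C$. The modulus of convexity of $X$ is
$$
\delta_X(\e)=\inf\left\{1-\frac{\|x+y\|}{2}:\ \|x\|,\|y\|\le1,\ \|x-y\|\ge\e\right\},\qquad \e\in(0,2].
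$$
The space is uniformly convex if $\delta_X>0$, and $\delta_X$ has power type $q\in[2,\infty)$ if $\inf_\e\delta_X(\e)/\e^q>0$. We write $A\lesssim B$ when $A\le KB$ for a constant $K$ that depends only on the space under consideration (so only on $p$, in the case of $L_p$), and $A\asymp B$ when $A\lesssim B\lesssim A$.

\begin{definition}[Bruck modulus of $X$]
For $n\in\N$ and $\eta>0$, let $\B_X^n(\eta)$ be the supremum of
\begin{equation}\label{eq:defect}
\Bigg\|T\Bigg(\sum_{i=1}^n\lambda_ix_i\Bigg)-\sum_{i=1}^n\lambda_iTx_i\Bigg\|
\end{equation}
over all convex $C\subseteq X$ of diameter at most $1$, all nonexpansive $T:C\to X$, all probability vectors $\lambda\in\R^n$, and all $x_1,\ldots,x_n\in C$ with
\begin{equation}\label{eq:gap}
\max_{i,j}\big(\|x_i-x_j\|-\|Tx_i-Tx_j\|\big)\le\eta.
\end{equation}
Put $\B_X(\eta)=\sup_{n}\B_X^n(\eta)$.
\end{definition}

In a Hilbert space, an inequality of Zarantonello~\cite{Zar71} gives $\B_X(\eta)\le\sqrt\eta$. Bruck~\cite{Bru81} found the following substitute.

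\begin{theorem}[Bruck's inequality]\label{thm:bruck}
If $X$ is uniformly convex, then $\B_X(\eta)\to0$ as $\eta\to0$.
\end{theorem}

Theorem~\ref{thm:bruck} and its two-point case~\cite{Bru79} are basic tools for carrying Baillon's nonlinear ergodic theorem~\cite{Bai75} and its relatives beyond Hilbert space, and the decay of $\B_X$ governs the bounds that one obtains in this way. Freund and Kohlenbach~\cite[Section~2]{FK23} made Bruck's argument explicit. When $\delta_X$ has power type, their modulus guarantees that~\eqref{eq:defect} is at most $\e$ only for $\eta$ doubly exponentially small in a power of $1/\e$. To our knowledge this is the best known estimate. In particular, it was not known whether $\B_{L_p}$ obeys a H\"older bound for $p\ne2$, as each $\B_{L_p}^n$ does.

Our main result determines the order of $\B_{L_p}$. It shows that the double exponential is the truth.

\begin{theorem}\label{thm:main}
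Let $p\in(1,\infty)\smallsetminus\{2,4\}$. For every $\eta\in(0,1/100]$,
$$
\B_{L_p}(\eta)\asymp\left(\log\log\frac1\eta\right)^{-\min\left\{1-\frac1p,\frac12\right\}}.
$$
\end{theorem}

The upper bound is the one that follows from~\cite{Bru81,FK23}, and its short proof is recalled in Section~\ref{sec:upper}. The lower bound is new. It starts from a linear contraction that preserves the length of every edge of a simplex in $L_p$ and shortens all other directions. A nonlinear perturbation of this contraction then loses a fixed power of the error with each additional vertex.

\begin{remark}\label{rem:transfer}
The lower bound persists if one allows only self-maps, as in~\cite{FK23}. Indeed, given $T:C\to L_p$ and $a_0\in C$, the map $(a,b)\mapsto(a_0,Ta)$ is a nonexpansive self-map of $C\times\overline{\operatorname{conv}}\,T(C)\subseteq L_p\oplus_pL_p$. This set has diameter at most $2$, and~\eqref{eq:defect} and~\eqref{eq:gap} are unchanged for points $(x_i,b_0)$.

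The lower bound also holds in $\ell_p$, and in every space $X$ in which $\ell_p$ is finitely representable. In our examples $C$ and $T(C)$ lie in a finite-dimensional subspace $F\subseteq L_p$. Choose a linear $S:F\to X$ with $(1-\eta)\|x\|\le\|Sx\|\le\|x\|$. Then $(1-\eta)STS^{-1}$ is nonexpansive and satisfies~\eqref{eq:gap} with $3\eta$, while~\eqref{eq:defect} is multiplied by at least $(1-\eta)^2$.
\end{remark}

The exponent $4$ cannot be included in Theorem~\ref{thm:main}. The reason is Hilbert's theorem on nonnegative ternary quartics.

\begin{theorem}\label{thm:four}
For every $\eta\in(0,1/100]$ we have $\B_{L_4}(\eta)\lesssim(\log(1/\eta))^{-1/5}$.
\end{theorem}

A principal consequence of Bruck's method~\cite{Bru81} concerns the Ces\`aro means
$$
S_nx=\frac1n\sum_{k=0}^{n-1}T^kx
$$
of a nonexpansive self-map $T$ of a bounded closed convex subset of a uniformly convex space. They satisfy $\|TS_nx-S_nx\|\to0$, uniformly in $T$ and $x$. In Hilbert space the rate is $O(n^{-1/2})$. For uniformly convex spaces an explicit rate was obtained by Freund and Kohlenbach~\cite{FK22}. It too is built from long iterates of the modulus of convexity, so the number of steps that it requires for accuracy $\e$ is at least doubly exponential in a power of $1/\e$. By Theorem~\ref{thm:main}, sharpening Bruck's inequality cannot help here. Using resolvents instead, we reduce the number of steps to $\exp(O(\log^2(1/\e)))$.

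\begin{theorem}\label{thm:cesaro}
Suppose that $\delta_X$ has power type. There are $c,K>0$, depending only on $X$, such that the following holds for every closed convex $C\subseteq X$ of diameter at most $1$ and every nonexpansive $T:C\to C$.
\begin{enumerate}
\item[(a)] If $\eta\in(0,1]$ and $\|Tx_i-x_i\|\le\eta$ for all $i$, then every convex combination $x$ of the points $x_i$ satisfies $\|Tx-x\|\le Ke^{-c\sqrt{\log(1/\eta)}}$.
\item[(b)] For every $x\in C$ and $n\in\N$ we have $\|TS_nx-S_nx\|\le Ke^{-c\sqrt{\log n}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two questions are not settled here. We do not know the order of $\B_{L_4}$, and we do not know whether the rates in Theorem~\ref{thm:cesaro} can be made polynomial.
\end{remark}

\section{From two points to many}\label{sec:upper}

The arguments of this section are from~\cite{Bru79,Bru81}; see also~\cite{FK23}. Assume that $\delta_X$ has power type $q$ and that $X$ has Rademacher type $r\in(1,2]$, and put $r'=r/(r-1)$. Every uniformly convex space has some type $r>1$, and for $L_p$ one can take $q=\max\{p,2\}$ and $r=\min\{p,2\}$ (see~\cite{LT79}). Note that $\B_X\le1$, and that~\eqref{eq:gap} always holds with $\eta=1$.

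\begin{lemma}\label{lem:finite}
We have $\B_X^2(\eta)\lesssim\eta^{1/q}$ for all $\eta>0$, and $\B_X^n(\eta)\lesssim n\,\eta^{q^{-n}}$ for all $n\in\N$ and $\eta\in(0,1]$.
\end{lemma}

\begin{proof}
Let $z=(1-\lambda)x+\lambda y$, where $0<\lambda\le1/2$ and $d=\|x-y\|\in(0,1]$. The vectors
$$
v=\frac{Tz-Tx}{\lambda d},\qquad v'=\frac{Ty-Tz}{(1-\lambda)d}
$$
lie in the unit ball. If $\e=\|Tz-(1-\lambda)Tx-\lambda Ty\|>0$, then $\|v-v'\|\ge\e/(\lambda d)$. Since $(Ty-Tx)/d=\lambda(v+v')+(1-2\lambda)v'$, we get
$$
d-\|Tx-Ty\|\ge2\lambda d\,\delta_X\Big(\frac{\e}{\lambda d}\Big)\gtrsim\e^q.
$$
This proves the first assertion.

Given $n+1$ points as in~\eqref{eq:gap}, put $z_i=(1-\lambda_{n+1})x_i+\lambda_{n+1}x_{n+1}$ for $i\le n$. Each $Tz_i$ is within $\B_X^2(\eta)$ of $(1-\lambda_{n+1})Tx_i+\lambda_{n+1}Tx_{n+1}$, so the points $z_i$ satisfy~\eqref{eq:gap} with $\eta+2\B_X^2(\eta)$. Hence
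$$
\B_X^{n+1}(\eta)\le\B_X^2(\eta)+\B_X^n\big(\eta+2\B_X^2(\eta)\big).
$$
For a suitable $K\ge1$ it follows that $\B_X^n(\eta)\lesssim\sum_{j=0}^{n-2}\eta_j^{1/q}$, where $\eta_0=\eta$ and $\eta_{j+1}=\min\{1,K\eta_j^{1/q}\}$. By induction, $\eta_j\le K^2\eta^{q^{-j}}$.
\end{proof}

The dependence on $n$ is removed by Maurey's sampling argument~\cite{Pis81}. Let $I_1,\ldots,I_n$ be independent indices with law $\lambda$. If the points $x_i$ form a set of diameter at most $1$, then symmetrization and type $r$ give
\begin{equation}\label{eq:maurey}
\E\Bigg\|\frac1n\sum_{j=1}^nx_{I_j}-\sum_i\lambda_ix_i\Bigg\|\lesssim n^{-1/r'}.
\end{equation}
Applying~\eqref{eq:maurey} to both $(x_i)$ and $(Tx_i)$, we see that for every $n\in\N$,
\begin{equation}\label{eq:reduce}
\B_X(\eta)\lesssim\B_X^n(\eta)+n^{-1/r'}.
\end{equation}
For small $\eta$ take $n=\lfloor\frac12\log_q\log(1/\eta)\rfloor$. By Lemma~\ref{lem:finite}, the first term in~\eqref{eq:reduce} is $\lesssim ne^{-\sqrt{\log(1/\eta)}}$. Therefore $\B_X(\eta)\lesssim(\log\log(1/\eta))^{-1/r'}$, which is the upper bound in Theorem~\ref{thm:main}.

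\section{Contractions that preserve the edges of a simplex}\label{sec:linear}

In this section and the next, $p\in(1,\infty)\smallsetminus\{2,4\}$ is fixed and $r=\min\{p,2\}$. Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. For $h\in\R^n$ and $S\subseteq\{1,\ldots,n\}$ put $h_S=\sum_{i\in S}h_ie_i$. Let $h_1^*\ge\cdots\ge h_n^*$ be the numbers $|h_i|$ in decreasing order, and set
$$
\tau(h)=\sum_{k=3}^nh_k^*.
$$

\begin{lemma}\label{lem:linear}
For every $n\ge3$ there are linear maps $A,B:\R^n\to L_p$ such that $\max_i\|Ae_i\|\lesssim1$, such that $\|Ah\|=\|Bh\|$ whenever $\tau(h)=0$, and such that
\begin{equation}\label{eq:linear}
\|Bh\|^p\le\|Ah\|^p-n^{-p/r'}\tau(h)^p\qquad\text{for all }h\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
For $a,b,c\ge0$ put
$$
g(a,b,c)=\int_0^a\int_0^b\int_0^c(s_1+s_2+s_3)^{\frac p2-3}\,ds_1\,ds_2\,ds_3.
$$
The integral converges. The function $g$ is homogeneous of degree $p/2$, is nondecreasing in each variable, and vanishes when $abc=0$. In particular,
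\begin{equation}\label{eq:gmin}
g(a,b,c)\gtrsim\min\{a,b,c\}^{p/2}.
\end{equation}
The number $\gamma=\frac p2(\frac p2-1)(\frac p2-2)$ is nonzero because $p\notin\{2,4\}$, and integration gives
\begin{multline}\label{eq:third}
\gamma\, g(a,b,c)=(a+b+c)^{p/2}-(a+b)^{p/2}-(a+c)^{p/2}-(b+c)^{p/2}\\+a^{p/2}+b^{p/2}+c^{p/2}.
\end{multline}

For $3\le k\le n$, choose disjoint random sets $S_1,S_2,S_3\subseteq\{1,\ldots,n\}$ as follows. The indices are treated independently, and each index goes to each of the three sets with probability $1/k$, and to none of them with probability $1-3/k$. Define
$$
G_k(h)=\E\,g\big(\|h_{S_1}\|_2^2,\|h_{S_2}\|_2^2,\|h_{S_3}\|_2^2\big).
$$
Then $G_k(h)=0$ when $\tau(h)=0$. By~\eqref{eq:third} we can write $G_k=G_k^+-G_k^-$, where $G_k^\pm$ are nonnegative linear combinations of the functions $h\mapsto\|h_S\|_2^p$, and $G_k^+(e_i)\lesssim1/k$ for all $i$.

Suppose that $p<2$. The probability that each of $S_1,S_2,S_3$ contains exactly one of the indices of the $k$ largest $|h_i|$ is
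$$
\frac{k(k-1)(k-2)}{k^3}\Big(1-\frac3k\Big)^{k-3}\ge\frac{2}{9e^3}.
$$
So $G_k(h)\gtrsim(h_k^*)^p$ by~\eqref{eq:gmin}. Let $G=\sum_{k=3}^nc_kG_k$ with $c_k=(k/n)^{(p-1)/2}$. Then $\sum_kc_k/k\lesssim1$, and H\"older's inequality yields
$$
\tau(h)\le\Bigg(\sum_{k=3}^nc_k(h_k^*)^p\Bigg)^{1/p}\Bigg(\sum_{k=3}^n\sqrt{\frac nk}\Bigg)^{1-1/p}\lesssim n^{1/r'}G(h)^{1/p}.
$$

Suppose that $p>2$, and let $G=G_3$. For every $k\ge3$, with probability bounded below by a universal constant, each of $S_1,S_2,S_3$ contains at least $k/6$ of the indices of the $k$ largest $|h_i|$. (For large $k$ this follows from Chebyshev's inequality, and for each $k\ge3$ the event is nonempty.) Thus $G(h)\gtrsim k^{p/2}(h_k^*)^p$, and again
$$
\tau(h)\lesssim G(h)^{1/p}\sum_{k=3}^nk^{-1/2}\lesssim n^{1/r'}G(h)^{1/p}.
$$

In both cases $G=G^+-G^-$ with $G^+(e_i)\lesssim1$. Since $\ell_p$-sums of Euclidean spaces embed isometrically into $L_p$, there are linear maps $A,B:\R^n\to L_p$ with $G^+(h)=\|Ah\|^p$ and $G^-(h)=\|Bh\|^p$. Multiplying both by a constant gives~\eqref{eq:linear}.
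\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:lower}

It remains to prove the lower bound. Throughout, $n$ is sufficiently large in terms of $p$. Let $\Sigma=\operatorname{conv}\{e_1,\ldots,e_n\}$. For $x\in\Sigma$ define
$$
y_i=\Big(\frac1n-x_i\Big)_+,\qquad u=\sum_{i=1}^ny_i,\qquad u_{ij}=u-y_i-y_j\quad(i<j).
$$
Thus $u-2/n\le u_{ij}\le u$. We have $u=0$ at the barycenter of $\Sigma$, and $u=1-1/n$ at its vertices.

We shall estimate derivatives along a segment $t\mapsto x_0+th$ in $\Sigma$, where
\begin{equation}\label{eq:h}
\sum_{i=1}^nh_i=0,\qquad\|h\|_1=1.
\end{equation}
A dot denotes differentiation in $t$, and $\tau=\tau(h)\le1$. We exclude the finitely many points of the segment at which $x_i=1/n$ for some $i$ with $h_i\ne0$. At every other point $x$,
\begin{equation}\label{eq:ydot}
\dot y=-h_L,\qquad\text{where }L=\{i:\ x_i<1/n\}.
\end{equation}
Lemmas~\ref{lem:first} and~\ref{lem:second} below refer to any such point.

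We use two perturbations. The first is doubly exponentially small at the vertices, yet it shortens edge directions by an inverse polynomial amount on $\{u\le1/2\}$. Set
$$
\beta=1+\frac{r-1}{p}\in(1,r),\qquad\alpha=\frac{\log\beta}{4},\qquad\e=n^{-5/(\beta-1)},
$$
and for $v\in\R$ put
$$
\xi(v)=e^{\alpha n(v-1/2)},\qquad W(v)=\e\,e^{-\xi(v)}.
$$
Let $f_{ij}(x)=(x_i-x_j)W(u_{ij})$ and $\sigma=\operatorname{sign}(p-2)$. Define a linear map $P$ and a nonlinear map $\Phi$, both with values in $\ell_p^{3\binom n2}$, by
$$
Px=\big(x_i-x_j,\,x_i,\,x_j\big)_{i<j},\qquad\Phi(x)=-\sigma\big(f_{ij}(x),\,-f_{ij}(x),\,f_{ij}(x)\big)_{i<j}.
$$

\begin{lemma}\label{lem:first}
There are $c_1,C_1>0$, depending only on $p$, such that
$$
\|Ph+\dot\Phi\|_p^p\le\|Ph\|_p^p+C_1n^2\tau^p-c_1W(u).
$$
\end{lemma}

\begin{proof}
In this proof $c,C>0$ depend only on $p$ and may change from line to line. We have $W(v)+|W'(v)|\le n\e(1+\xi(v))e^{-\xi(v)}$, and the right-hand side decreases in $v$. Let $\omega\le1$ be its value at $v=u-2/n$. Since
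\begin{equation}\label{eq:fdot}
\dot f_{ij}=(h_i-h_j)W(u_{ij})+(x_i-x_j)W'(u_{ij})\dot u_{ij},\qquad|\dot u_{ij}|\le\sum_{k\ne i,j}|h_k|,
\end{equation}
we have $|\dot f_{ij}|\le\omega$ for all $i<j$. Also $W(u)\le\omega$. Next, $\beta\xi(u-2/n)=\sqrt\beta\,\xi(u)$ and $\sqrt\beta>1$, so $\omega^\beta\le C(n\e)^\beta e^{-\xi(u)}$. As $\beta\le2$, this gives
\begin{equation}\label{eq:omega}
n^2\omega^\beta\le Cn^4\e^{\beta-1}W(u)=\frac CnW(u).
\end{equation}

The function $J(s)=|s|^{p-1}\operatorname{sign}(s)$ is H\"older continuous of order $r-1$ on $[-2,2]$. Hence $|s+t|^p\le|s|^p+pJ(s)t+C|t|^r$ for $|s|,|t|\le1$. Applying this in every coordinate, we obtain
\begin{equation}\label{eq:taylor}
\|Ph+\dot\Phi\|_p^p\le\|Ph\|_p^p-p\sum_{i<j}\Omega_{ij}(h)\dot f_{ij}+Cn^2\omega^r,
\end{equation}
where
$$
\Omega_{ij}(h)=\sigma\big(J(h_i-h_j)-J(h_i)+J(h_j)\big).
$$

Let $a<b$ be the indices of the two largest $|h_i|$, and let $\tilde h=h_a(e_a-e_b)$. By~\eqref{eq:h} we have $|h_a+h_b|\le\tau$. Consequently $\|h-\tilde h\|_\infty\le\tau$ and $|h_a|\ge1/2-\tau$. The function $\Omega_{ij}$ vanishes on vectors whose $i$th or $j$th coordinate is zero, so $\Omega_{ij}(\tilde h)=0$ for $(i,j)\ne(a,b)$. On the other hand,
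$$
\Omega_{ab}(\tilde h)=|2^{p-1}-2|\,J(h_a),
$$
and the coefficient is nonzero because $p\ne2$. By~\eqref{eq:fdot},
$$
|\dot f_{ab}-2h_aW(u_{ab})|\le\omega\tau.
$$
Since $|\Omega_{ij}(h)-\Omega_{ij}(\tilde h)|\le C\tau^{r-1}$ and $W(u_{ab})\ge W(u)$, it follows that
\begin{align*}
\sum_{i<j}\Omega_{ij}(h)\dot f_{ij}&\ge c|h_a|^pW(u)-Cn^2\omega\tau^{r-1}\\
&\ge cW(u)-Cn^2\omega\tau^{r-1}.
\end{align*}
In the second step we used $|h_a|^p\ge2^{-p}-C\tau$ and $W(u)\le\omega$.

By considering the cases $\omega\le\tau^p$ and $\omega>\tau^p$, we see that $\omega\tau^{r-1}\le\tau^p+\omega^\beta$. Also $\omega^r\le\omega^\beta$. So~\eqref{eq:taylor} becomes
$$
\|Ph+\dot\Phi\|_p^p\le\|Ph\|_p^p-cW(u)+Cn^2\tau^p+Cn^2\omega^\beta.
$$
For large $n$, the last term is at most $cW(u)/2$ by~\eqref{eq:omega}.
\end{proof}

The second perturbation turns this small shortening into a displacement of the optimal size $n^{-1/r'}$. Fix an integer
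\begin{equation}\label{eq:m}
m>r'\Big(4p+\frac5{\beta-1}\Big),
\end{equation}
and define
$$
w(v)=\frac{(1/2-v)_+^m}{2(8m)^p},\qquad\psi(x)=w(u)\,y\in\ell_p^n,\qquad\chi(x)=n^{-1/r'}w(u)\in\R.
$$

\begin{lemma}\label{lem:second}
We have
$$
\|h+\dot\psi\|_p^p+|\dot\chi|^p\le\|h\|_p^p+\frac12n^{-p/r'}\tau^p+(8m)^mn^{-m/r'}\mathbf 1_{\{u<1/2\}}.
$$
\end{lemma}

\begin{proof}
If $u\ge1/2$ then $\dot\psi=0$ and $\dot\chi=0$. So assume that $s=1/2-u>0$. Write $w=w(u)\in(0,1)$ and $\ell=\|h_L\|_p\le1$. By~\eqref{eq:ydot} we have $|\dot u|\le\|h_L\|_1\le2\ell+\tau$, and hence
\begin{equation}\label{eq:chidot}
|\dot\chi|=n^{-1/r'}|w'(u)\dot u|\le n^{-1/r'}\frac{mw}{s}(2\ell+\tau).
\end{equation}
Moreover,
$$
h+\dot\psi=h_{L^c}+(1-w)h_L+w'(u)\dot u\,y.
$$
The vector $y$ is supported on $L$, and $\|y\|_p\le n^{1/p-1}\le n^{-1/r'}$. Using the triangle inequality and then the convexity of $t\mapsto t^p$, we get
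\begin{align*}
\|h+\dot\psi\|_p^p+|\dot\chi|^p&\le\|h_{L^c}\|_p^p+\big((1-w)\ell+2|\dot\chi|\big)^p\\
&\le\|h\|_p^p-w\ell^p+w^{1-p}|2\dot\chi|^p.
\end{align*}
By~\eqref{eq:chidot},
$$
w^{1-p}|2\dot\chi|^p\le w\Big(\frac{8m}{s}\Big)^pn^{-p/r'}(\ell^p+\tau^p)=\frac12s^{m-p}n^{-p/r'}(\ell^p+\tau^p).
$$
The coefficient $\frac12s^{m-p}n^{-p/r'}$ is always at most $\frac12n^{-p/r'}$, which takes care of the term $\tau^p$. For the term $\ell^p$, note that this coefficient is at most $w$ if $s\ge8mn^{-1/r'}$, and is at most $(8m)^mn^{-m/r'}$ otherwise.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $A,B$ be as in Lemma~\ref{lem:linear}. The space $L_p\oplus_p\ell_p^n\oplus_p\ell_p^{3\binom n2}\oplus_p\R$ embeds isometrically into $L_p$. Define two maps into it by
\begin{align*}
Ux&=\big(Ax,\ x,\ n^{-4}Px,\ 0\big),&&x\in\R^n,\\
V(x)&=\big(Bx,\ x+\psi(x),\ n^{-4}(Px+\Phi(x)),\ \chi(x)\big),&&x\in\Sigma.
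\end{align*}
The map $U$ is linear and injective, and the convex set $C=U(\Sigma)$ has diameter $\asymp1$. Let $T=V\circ U^{-1}$ on $C$.

We first check that $T$ is nonexpansive. By Lemmas~\ref{lem:linear}, \ref{lem:first} and~\ref{lem:second},
\begin{multline*}
\|\dot V\|^p-\|Uh\|^p\le\Big(C_1n^{2-4p}-\frac12n^{-p/r'}\Big)\tau^p\\
+\Big((8m)^mn^{-m/r'}\mathbf 1_{\{u<1/2\}}-c_1n^{-4p}W(u)\Big).
\end{multline*}
For large $n$ the first bracket is negative. So is the second, by~\eqref{eq:m} and the fact that $W(u)\ge\e/e$ when $u<1/2$. Thus $\|\dot V\|\le\|Uh\|$ at all but finitely many points of every segment in $\Sigma$. Since $V$ is Lipschitz, integration gives $\|V(x)-V(x')\|\le\|Ux-Ux'\|$ for all $x,x'\in\Sigma$.

Next consider the points $x_k=Ue_k$. At a vertex of $\Sigma$ we have $\psi=0$, $\chi=0$ and $u_{ij}\ge1-3/n\ge3/4$. Hence
$$
\big\|V(e_k)-\big(Be_k,\,e_k,\,n^{-4}Pe_k,\,0\big)\big\|=n^{-4}\|\Phi(e_k)\|_p\le\exp\big(-e^{\alpha n/4}\big).
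$$
Because $\|B(e_k-e_l)\|=\|A(e_k-e_l)\|$, this implies
\begin{equation}\label{eq:vertices}
\max_{k,l}\big(\|x_k-x_l\|-\|Tx_k-Tx_l\|\big)\le2\exp\big(-e^{\alpha n/4}\big).
\end{equation}
On the other hand, $u=0$ at the barycenter. Looking only at the last coordinate, we find that
\begin{equation}\label{eq:center}
\Bigg\|T\Bigg(\frac1n\sum_{k=1}^nx_k\Bigg)-\frac1n\sum_{k=1}^nTx_k\Bigg\|\ge n^{-1/r'}w(0)\gtrsim n^{-1/r'}.
\end{equation}

Given $\eta\in(0,1/100]$, we can choose $n\lesssim\log\log(1/\eta)$ so that $n$ is large enough for the arguments above and the right-hand side of~\eqref{eq:vertices} is at most $\eta$. Shrinking the example by a constant factor makes the diameter of $C$ at most $1$. Then~\eqref{eq:center} gives $\B_{L_p}(\eta)\gtrsim(\log\log(1/\eta))^{-1/r'}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:four}}

The next lemma shows that the contractions of Section~\ref{sec:linear} do not exist in $L_4$. Let $H_n=\{h\in\R^n:\sum_ih_i=0\}$, with the basis $f_i=e_i-e_1$, $2\le i\le n$. For a quartic form $Q$ on $H_n$, let $\widetilde Q$ be the associated symmetric $4$-linear form.

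\begin{lemma}\label{lem:quartic}
Let $Q$ be a quartic form on $H_5$ and let $\theta\ge0$. Suppose that $Q(h)\ge-\theta$ whenever $\|h\|_1\le2$, and that $|Q(e_i-e_j)|\le\theta$ for all $i,j$. Then $|\widetilde Q(f_i,f_j,f_k,f_l)|\le K\theta$ for all $i,j,k,l$, where $K$ is a universal constant.
\end{lemma}

\begin{proof}
The least admissible $\theta$ is a continuous and positively homogeneous function of $Q$. By compactness it therefore suffices to show that $\theta=0$ forces $Q=0$.

In that case the restriction of $Q$ to $\{h\in H_5:h_5=0\}$ is a nonnegative ternary quartic. By Hilbert's theorem~\cite{Hil88} it is a sum of squares of quadratic forms. Each of these forms vanishes at $f_2,f_3,f_4$ and at their differences, so it is zero. By symmetry, $Q$ vanishes on each of the five distinct hyperplanes $\{h\in H_5:h_i=0\}$. As $Q$ has degree $4$, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
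We may assume that $\eta$ is small. Let $T$ and $x_1,\ldots,x_n$ satisfy~\eqref{eq:gap} in $L_4$. By repeating points we may take $n\ge5$. For $h\in\R^n$ write $x(h)=\sum_ih_ix_i$ and $z(h)=\sum_ih_iTx_i$. Consider the quartic form
$$
Q(h)=\|x(h)\|^4-\|z(h)\|^4,\qquad h\in H_n.
$$
A vector $h\in H_n$ with $\|h\|_1\le2$ that is supported on five indices is a difference of two probability vectors supported on those indices. For such $h$,
$$
\|z(h)\|\le\|x(h)\|+2\B_{L_4}^5(\eta),
$$
and both norms are at most $1$. Hence $Q(h)\ge-8\B_{L_4}^5(\eta)$. Also $|Q(e_i-e_j)|\le4\eta$.

Apply Lemma~\ref{lem:quartic} on every set of five indices that contains $1$. By Lemma~\ref{lem:finite}, all the numbers $|\widetilde Q(f_i,f_j,f_k,f_l)|$ are $\lesssim\eta^{4^{-5}}$. For arbitrary probability vectors $\mu,\nu\in\R^n$, the coordinates of $\mu-\nu$ in the basis $(f_i)$ have $\ell_1$ norm at most $2$. Consequently, for a universal constant $K_0$,
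\begin{equation}\label{eq:iso}
\|x(\mu-\nu)\|-\|z(\mu-\nu)\|\le|Q(\mu-\nu)|^{1/4}\le\eta',\qquad\text{where }\eta'=K_0\eta^{4^{-6}}\le1.
\end{equation}

Let $b_k$ be the maximum of $\|Tx(\lambda)-z(\lambda)\|$ over probability vectors $\lambda$ with at most $2^k$ nonzero coordinates, so that $b_0=0$. A probability vector with at most $2^{k+1}$ nonzero coordinates lies on a segment between two such vectors $\mu,\nu$. By~\eqref{eq:iso}, the pair $x(\mu),x(\nu)$ satisfies~\eqref{eq:gap} with $\eta'+2b_k$. Thus
$$
b_{k+1}\le b_k+\B_{L_4}^2(\eta'+2b_k)\lesssim\max\{\eta',b_k\}^{1/4}.
$$
Iteration gives $b_k\lesssim(\eta')^{4^{-k}}$, uniformly in $k$. Hence $\B_{L_4}^{2^k}(\eta)\lesssim\eta^{4^{-k-6}}$, and by~\eqref{eq:reduce},
$$
\B_{L_4}(\eta)\lesssim\eta^{4^{-k-6}}+2^{-k/2}.
$$
Now choose $k$ with $4^k\asymp(\log(1/\eta))^{4/5}$.
\end{proof}

\section{Ces\`aro means in uniformly convex spaces}

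Let $C$ and $T$ be as in Theorem~\ref{thm:cesaro}, and let $q,r$ be as in Section~\ref{sec:upper}. Put
$$
F_\eta=\{x\in C:\ \|Tx-x\|\le\eta\}.
$$
Lemma~\ref{lem:finite} places the midpoint of two points of $F_\eta$ only in $F_{K\eta^{1/q}}$. If we allow the midpoint to move a little, the dependence on $\eta$ becomes linear.

\begin{lemma}\label{lem:midpoint}
There is $K_1\ge1$, depending only on $X$, such that for all $\theta\in(0,1]$, $\eta>0$ and $x,y\in F_\eta$, the point $(x+y)/2$ is within $K_1\theta$ of a point of $F_{K_1\theta^{1-q}\eta}$.
\end{lemma}

\begin{proof}
Put $s=\theta^q/\eta$, and let $R:C\to C$ be the usual resolvent $(I+s(I-T))^{-1}$. That is, $Rz$ is the fixed point of the strict contraction $v\mapsto(z+sTv)/(1+s)$. The triangle inequality shows that $R$ is nonexpansive and that $\|Rz-z\|\le s\|Tz-z\|$.

So $R$ moves $x$ and $y$ by at most $\theta^q$. For $z=(x+y)/2$, Lemma~\ref{lem:finite} applied to $R$ gives
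$$
\|Rz-z\|\le\B_X^2(2\theta^q)+\theta^q\le K_1\theta.
$$
Finally, $\|TRz-Rz\|=\|Rz-z\|/s\le K_1\theta^{1-q}\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cesaro}]
Fix $k\in\N$, and let $\theta=2^{-k}$ and $\Lambda=K_1\theta^{1-q}$. By Lemma~\ref{lem:midpoint} and induction on $j$, the average of any $2^j$ points of $F_\eta$ is within $jK_1\theta$ of $F_{\Lambda^j\eta}$. The function $x\mapsto\|Tx-x\|$ is $2$-Lipschitz. So by~\eqref{eq:maurey}, every $x\in\operatorname{conv}F_\eta$ satisfies
$$
\|Tx-x\|\lesssim K_1^k2^{(q-1)k^2}\eta+k2^{-k}+2^{-k/r'}.
$$
Taking $k$ to be a small multiple of $\sqrt{\log(1/\eta)}$ proves (a).

For (b), equip $X^n$ with the norm $(\frac1n\sum_k\|z_k\|^2)^{1/2}$. This is a subspace of $L_2(X)$, whose modulus of convexity also has power type $q$ (see~\cite[Theorem~1.e.9]{LT79}). Hence (a) holds in $X^n$ with constants that do not depend on $n$. The map
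$$
\mathbf T(z_0,\ldots,z_{n-1})=(Tz_{n-1},Tz_0,\ldots,Tz_{n-2})
$$
is a nonexpansive self-map of $C^n$ that commutes with cyclic shifts. It changes only the first coordinate of $\mathbf x=(x,Tx,\ldots,T^{n-1}x)$. Therefore it moves each cyclic shift of $\mathbf x$ by at most $n^{-1/2}$. The average of these shifts is $(S_nx,\ldots,S_nx)$, which $\mathbf T$ moves by exactly $\|TS_nx-S_nx\|$. So (b) follows from (a) with $\eta=n^{-1/2}$, after adjusting $c$ and $K$.
\end{proof}

\end{document}
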